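\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\cO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\fM{\mathfrak{M}}
\def\fH{\mathfrak{H}}
\def\fS{\mathfrak{S}}
\def\fY{\mathfrak{Y}}
\def\fB{\mathfrak{B}}
\def\W{\mathbf{W}}
\def\pp{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\Gm{\mathbb{G}_m}
\def\RG{R\Gamma}
\def\Hom{\mathrm{Hom}}
\def\RHom{R\mathrm{Hom}}
\def\cRHom{R\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\def\ext{\mathrm{Ext}}
\def\pic{\mathrm{Pic}}
\def\Bun{\mathrm{Bun}}
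\def\Perf{\mathrm{Perf}}
\def\ad{\mathrm{ad}\,}
\def\rk{\mathrm{rk}\,}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\title{Self-duality of the moduli of rank two bundles in every genus,
and homological self-duality of Coble's quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli spaces $\M_0$ and $\M_\omega$ of semi-stable rank $2$ bundles
with trivial and canonical determinant over a curve $C$ of genus $g\geq 3$
map to dual projective spaces. We prove that the embedded tangent space to
$\M_\omega$ at a general bundle $F$ is the annihilator of the locus of bundles
$E\in\M_0$ with $h^0(C,E\otimes F)\geq 4$, and vice versa. For a plane
quartic $C$ this is Pauly's self-duality of Coble's quartic hypersurface. For
every curve of genus $3$, hyperelliptic or not, we prove moreover that $\M_0$,
endowed with its natural sheaf of quaternion orders, is its own homological
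projective dual. This yields twisted derived equivalences between quartic
K3 surfaces.
\end{abstract}

\section{Introduction}

For a non-hyperelliptic curve $C$ of genus $3$, Narasimhan and Ramanan
\cite{nr} identified the moduli space $\M_0$ of semi-stable rank $2$ bundles with
trivial determinant with a quartic hypersurface in $\pp^7$ discovered by Coble
\cite{co}. The isomorphic space $\M_\omega$ of bundles with canonical
determinant lies in the dual $\pp^7$. Pauly (\cite{p} Theorem 3.1) proved that
these two quartics are projectively dual, the tangent hyperplane at a general
$E\in\M_0$ being the unique $F\in\M_\omega$ with $h^0(E\otimes F)=4$.
Analogous dualities were found later for Coble's cubic in genus $2$
\cite{or} and for the Coble quadric in genus $3$ \cite{bbfm}. In this paper
Pauly's duality is strengthened in two ways.

\bigskip

First, we remove the restrictions on the curve (Theorem \ref{main1}). For any
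curve of genus $g\geq 3$ and a general $F\in\M_\omega$, the bundles $E$ with
$h^0(E\otimes F)\geq4$ form a connected locus $Z_F$ of dimension $3g-9$, along
which the hyperplane $F$ is tangent to $\M_0\subset\pp^{2^g-1}$. We show that
the linear span of $Z_F$ is the whole conormal space to $\M_\omega$ at $F$.
Thus each of the two moduli spaces cuts out the tangent spaces of the other. We
also obtain a formula for the normal sheaf over the entire stable locus. For
$g=3$ the locus $Z_F$ is a point and we recover Pauly's duality, by a different
proof. For $g\geq4$ one has to take linear spans, because $\M_\omega$ is then
not the dual variety of $\M_0$ (section 3.7).

\bigskip

Secondly, in genus $3$ we lift the duality to derived categories (Theorem
\ref{main2}). The endomorphisms of the universal bundle at a point of $C$ form
a sheaf of algebras $\Lambda$ on $\M_0$, which is a twisted noncommutative
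resolution of singularities. We show that $(\M_0,\Lambda)$ and
$(\M_\omega,\Lambda)$ are homologically projectively dual in the sense of
Kuznetsov \cite{ku}, with kernel $H^1(C,E\otimes F)$. This includes
hyperelliptic curves, for which $\M_0$ is a double cover of a quadric. As an
application (Corollary \ref{sections}), the K3 surfaces cut out on the two
Coble quartics by orthogonal $3$-planes are twisted derived equivalent.

\bigskip

Both theorems rest on one cohomology computation (Proposition \ref{coh}). It
is of a known kind, see Teleman \cite{t1,t2} and, for odd degree, Narasimhan
\cite{na} and Fonarev--Kuznetsov \cite{fk}. The category $D^b(\M_0,\Lambda)$ is
an instance of constructions of \v{S}penko--Van den Bergh \cite{sv} and
P\u{a}durariu--Toda \cite{pt}. Sink and Tevelev \cite{st} decomposed this
category, and its analogue in any genus, into derived categories of odd
symmetric powers of $C$. We claim no novelty for Propositions \ref{coh} and
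\ref{lef}, but we prove them directly in the form that we need. The loci $Z_F$
are Brill--Noether loci of type II in Mukai's terminology \cite{muk}. From
\cite{p} we borrow the use of Pfaffian divisors to produce tangent hyperplanes,
and the idea of restricting to extension spaces.

\section{The geometry of the moduli spaces}

This section fixes the notation and collects standard material.

\subsection{Moduli stacks and theta maps}

Let $C$ be a smooth projective complex curve of genus $g\geq3$ with canonical
bundle $\omega$ and Jacobian $JC$, and fix a point $c\in C$. Let $\fM_0$ (resp.\
$\fM_\omega$) be the stack of semi-stable rank $2$ bundles together with an
isomorphism of the determinant with $\cO$ (resp.\ $\omega$). These stacks are
smooth of dimension $3g-3$ and carry universal bundles $\EE$ and $\FF$. We write
$\pi$ for their maps to the moduli spaces $\M_0$ and $\M_\omega$. The functor
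$\pi_*$ is exact and preserves coherence. Tensor product with a
theta-characteristic exchanges the two stacks, so each statement below has a
mirror image.

The ample generator $\LL$ of $\pic(\M_0)$ pulls back to
$\det\RG(C,\EE\otimes N)^{-1}$ for any line bundle $N$ on $C$. We denote twists
by $\LL^k$ by $(k)$. The variety $\M_0$ is Gorenstein with rational singularities
and canonical bundle $\LL^{-4}$ \cite{dn}. Hence $H^i(\LL^k)=0$ for $i>0$ and
$k\geq-3$. In particular
\begin{equation}\label{kod}
\RG(\fM_0,\cO)=\CC,\qquad \RG(\fM_0,\cO(-k))=0\quad(1\leq k\leq3).
\end{equation}
By \cite{b1} the complete systems $|\LL|$ define finite morphisms
$$f_0:\M_0\lra\pp=|2\Theta|=\pp^{2^g-1},\qquad f_\omega:\M_\omega\lra\pp^*.$$
They are embeddings when $C$ is not hyperelliptic \cite{bv,gi}. For $F$ stable,
$\TT_F\M_\omega\subset\pp^*$ denotes the linear subspace through $f_\omega(F)$
whose direction is the image of $df_\omega$.

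The letter $p$ always denotes a projection which forgets a factor $C$. For
$G\in D^b(C)$ we put
$$\Phi_0(G)=Rp_*(\EE\otimes G),\qquad\Phi_\omega(G)=Rp_*(\FF\otimes G).$$
These are perfect complexes on $\fM_0$ and $\fM_\omega$, and Serre duality gives
\begin{equation}\label{dual}
\Phi_0(G)^\vee=\Phi_0(G^\vee\otimes\omega)[1],\qquad
\Phi_\omega(G)^\vee=\Phi_\omega(G^\vee)[1].
\end{equation}

\subsection{The Pfaffian divisor}

Let $X=\fM_0\times\fM_\omega$, with second projection $q:X\ra\fM_\omega$. For
$(E,F)\in X$ the bundle $V=E\otimes F$ is semi-stable of slope $g-1$. It has a
non-degenerate $\omega$-valued quadratic form, and
$\mathfrak{so}(V)=\ad E\oplus\ad F$. We use the following facts
(\cite{mum}, \cite{ls}, \cite{muk}, \cite{b2}).
\begin{itemize}
\item[(i)] Near $(E,F)$ the complex $Rp_*(\EE\otimes\FF)$, with its Serre
self-duality, is represented by a skew-symmetric matrix $\phi$ of even size
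$n=h^0(V)$ which vanishes at $(E,F)$. The differentials of its entries are given by
the Petri map
$$\mu:\textstyle\bigwedge^2H^0(V)\lra H^0(\bigwedge^2V)=H^1(\mathfrak{so}(V))^*.$$
\item[(ii)] The Pfaffian of $\phi$ defines a divisor $\Delta\in|\cO(1,1)|$ on $X$.
It is the pull-back of the incidence divisor in $\pp\times\pp^*$. Its fibre
$\Delta(F)$ over $F$ is thus the section of $\fM_0$ by the hyperplane
$f_\omega(F)$.
\end{itemize}

Let $Z\subset\Delta$ be the closed substack defined by the Pfaffians of size
$n-2$ of $\phi$, and let $\cI\subset\cO_\Delta$ be its ideal. The points of $Z$ are
the pairs with $h^0(E\otimes F)\geq4$. We write $Z_F\subset\fM_0$ for the fibre of
$Z$ over $F$. By (i) the divisor $\Delta(F)$ is singular along $Z_F$. So, as in
\cite{p} Lemma 2.1, the hyperplane $f_\omega(F)$ contains $\TT_E\M_0$ for every
stable $E\in Z_F$.

Our main object is the sheaf
$$\cP=R^1p_*(\EE\otimes\FF)=\mathrm{coker}\,\phi .$$
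It has projective dimension $1$ on $X$, its derived dual is $\cP[-1]$, and it
restricts to $\Phi_0(F)[1]$ on $\fM_0\times\{F\}$. The entries of $\phi^{-1}$ are,
up to sign, the Pfaffians of size $n-2$ divided by $\mathrm{Pf}(\phi)$. Hence $\cP$
is an $\cO_\Delta$-module. For the same reason the alternating pairing
\begin{equation}\label{beta}
\beta:\textstyle\bigwedge^2\cP\lra\cO_\Delta(\Delta)=\cO_X(\Delta)/\cO_X ,
\end{equation}
which expresses the self-duality of $\cP$ and is locally given by $\phi^{-1}$, has
image $\cI(\Delta)$. On $\Delta\setminus Z$ the sheaf $\cP$ is locally free of rank
$2$ and $\beta$ is an isomorphism.

\subsection{Extension stacks}

Given a family $(A_t)_{t\in T}$ of line bundles on $C$, the associated {\em
extension stack} classifies a point $t$, a bundle $E$ with trivialized
determinant, and a line subbundle of $E$ isomorphic to $A_t$. We let $\Gm$ act on
$A_t\oplus A_t^{-1}$ with weights $(1,-1)$. The {\em weights} of a perfect complex
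on this stack are those of its derived fibres at the split bundles. For example
$\EE_x$ has weights $\pm1$ and $\LL$ has weight $-2\deg A_t$. The next lemma is a
case of the quantization theorem \cite{t2,hl}.

\begin{lem}\label{quant}
Let $\fY$ be a smooth quotient stack of finite type. Let $\fS\subset\fY$ be a smooth
closed substack of codimension $r$, which is an extension stack and whose normal
bundle $\cN$ has only the weight $-2$. If $Q$ is a perfect complex on $\fY$ whose
weights along $\fS$ are $<2r$, then $\RG(\fY,Q)=\RG(\fY\setminus\fS,Q)$.
\end{lem}

\begin{proof}
The cohomology of $Q$ with supports in $\fS$ has an exhaustive filtration with
quotients $\RG(\fS,Q\otimes\det\cN\otimes S^j\cN)[-r]$, $j\geq0$. The
coefficients have negative weights. Locally on $T$ we have
$\fS=[K^1/(K^0\rtimes\Gm)]$, where $K^0\ra K^1$ represents $\RG(C,A_t^2)$ and has
weight $2$. Cohomology on $\fS$ is the weight $0$ part of a Chevalley--Eilenberg
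complex for $K^0$. Since $S^\bullet(K^1)^*$ and $\bigwedge^\bullet(K^0)^*$ have no
positive weights, this part vanishes.
\end{proof}

\subsection{The quaternion order in genus 3}

Suppose that $g=3$. We put $\Lambda=\pi_*\cEnd(\EE_c)$ on $\M_0$, and we use the
same letter for $\pi_*\cEnd(\FF_c)$ on $\M_\omega$. Over the stable locus, whose
complement has codimension $3$, it is an Azumaya algebra of rank $4$.

\begin{lem}\label{order}
The algebra $\Lambda$ is a maximal Cohen--Macaulay $\cO$-module and has finite
global dimension. The trace form gives an isomorphism
$\Lambda\cong\cRHom(\Lambda,\cO)$.
\end{lem}

\begin{proof}
Near a polystable bundle $E$, and \'etale-locally on $\M_0$, the stack $\fM_0$ is
$[H^1(\ad E)/\mathrm{Aut}\,E]$ by Luna's theorem \cite{la}.

If $E=\xi\oplus\xi^{-1}$ with $\xi^2\neq\cO$, the group $\Gm$ acts on
\begin{equation}\label{slice}
H^1(\cO)\oplus H^1(\xi^2)\oplus H^1(\xi^{-2})=\CC^3\oplus\CC^2\oplus\CC^2
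\end{equation}
with weights $0,2,-2$. Then $\Lambda$ is a polynomial ring in three variables over
the usual noncommutative crepant resolution of the three-dimensional node
\cite{vdb}.

If $\xi^2=\cO$, the group $\mathrm{SL}_2$ acts on $\mathfrak{sl}_2^{\oplus3}$ and
$\Lambda$ is the trace ring of three generic traceless $2\times2$ matrices $x_i$.
This is the Clifford algebra $x_ix_j+x_jx_i=T_{ij}$ of the generic ternary
quadratic form \cite{lb}. It is free of rank $8$ over $\CC[T_{ij}]$. It has finite
global dimension because it is an iterated Ore extension of
$\CC[T_{12},T_{13},T_{23}]$.

Finally, $\cRHom(\Lambda,\cO)$ is a reflexive sheaf since $\M_0$ is Gorenstein,
and the trace form is non-degenerate on the stable locus.
\end{proof}

Let $T$ be a variety over $\pp$, and put $\fY=\fM_0\times_\pp T$ and
$Y=\M_0\times_\pp T$. We denote by $\W(\fY)$ the category of perfect complexes on
$\fY$ with the following property: at each closed point, with underlying
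polystable bundle $E$, the cohomology of the derived fibre is a sum of direct
summands of the representation $E_c$ of $\mathrm{Aut}\,E$. By taking minimal
equivariant resolutions on the slices, one sees that these are the complexes which
lie, locally on $Y$, in the thick subcategory generated by $\EE_c$. Therefore
\begin{equation}\label{morita}
\pi_*\cRHom(\EE_c,-):\W(\fY)\stackrel{\sim}{\lra}\Perf(Y,\Lambda_{|Y}).
\end{equation}
In particular $\W(\fM_0)=D^b(\M_0,\Lambda)$. This category is stable under duals
and contains the image of $\Phi_0$.

Let $\iota:\fH\hookrightarrow\fM_0\times\pp^*$ be the universal hyperplane
section, and let $\fH_s$ be its fibre over $s\in\pp^*$. The stack $\fH$ is smooth,
being a $\pp^6$-bundle over $\fM_0$. The duality in Lemma \ref{order} persists on
Cartier divisors. Together with Grothendieck duality on $Y$, it shows that the
Serre functors of $\W(\fM_0)$, $\W(\fH_s)$ and $\W(\fH)$ are respectively
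\begin{equation}\label{serre}
\otimes\,\cO(-4)[6],\qquad\otimes\,\cO(-3)[5],\qquad\otimes\,\cO(-3,-7)[12].
\end{equation}

\subsection{Homological projective duality}

We state the main theorem of the theory (\cite{ku} Theorem 6.3; for
noncommutative varieties, \cite{pe} section 7 and Theorem 8.7) in the case at hand.
Let $g=3$, and suppose that $\A$ is an admissible subcategory giving a
semi-orthogonal decomposition $\W(\fM_0)=\langle\A,\A(1),\A(2),\A(3)\rangle$. One
calls this a Lefschetz decomposition with center $\A$. The {\em homological
projective dual} is the $\pp^*$-linear category
$$\W^\natural=\{T\in\W(\fH)\ |\ \iota_*T\in\A\boxtimes D^b(\pp^*)\}.$$
\begin{itemize}
\item[(i)] The direct image functor $\gamma:\W^\natural\ra\W(\fM_0)$ has a left
adjoint $\gamma^*$, which is fully faithful on $\A$. The category $\gamma^*\A$ is
the center of a Lefschetz decomposition of $\W^\natural$.
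\item[(ii)] Let $\Pi\subset\pp$ be a linear subspace of dimension $r$, with
$3\leq r\leq 6$, and let $\Pi^\perp\subset\pp^*$ be its annihilator. The base changes
to these subspaces are related by a semi-orthogonal decomposition
$\W(\fM_0)_\Pi=\langle\W^\natural_{\Pi^\perp},\A(1),\ldots,\A(r-3)\rangle$.
\end{itemize}
We also recall that $D^b(C)$ is saturated \cite{bk}. So an exact functor from
$D^b(C)$ to a category with finite-dimensional total Ext-spaces has both adjoints.

\section{Self-duality}

\subsection{Statement of the main theorems}

\begin{thm}[Self-duality in every genus]\label{main1}
Let $C$ be any smooth curve of genus $g\geq3$.
\begin{enumerate}
\item The locus $Z$ is Cohen--Macaulay of pure codimension $6$ in $X$, and
$Rq_*\cO_Z=\cO$. In particular every $Z_F$ is non-empty and connected.
\item Over the stable locus of $\fM_\omega$ we have $R^iq_*\cO_Z(1,1)=0$ for $i>0$
and an exact sequence
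$$0\lra T\M_\omega\stackrel{df_\omega}{\lra}f_\omega^*T\pp^*\lra
q_*\cO_Z(1,1)\lra0.$$
\item Let $F$ be a stable bundle with $\dim Z_F=3g-9$, for instance a general one.
Then $\TT_F\M_\omega$ is the set of hyperplanes of $\pp$ which contain $Z_F$
scheme-theoretically.
\item If $C$ is not hyperelliptic, then $Z$ is normal and irreducible. For general
$F$ the same holds for $Z_F$, and $\TT_F\M_\omega$ is the intersection of the
hyperplanes $f_0(E)\subset\pp^*$, where $E$ runs over the stable bundles with
$h^0(E\otimes F)=4$.
\end{enumerate}
The same statements hold with $\M_0$ and $\M_\omega$ exchanged.
\end{thm}

Let $\A_0$ and $\A_\omega$ be the essential images of $\Phi_0$ and $\Phi_\omega$.
For $g=3$ we have $\Delta=\fH\times_{\pp^*}\fM_\omega$, with a projection
$\rho:\Delta\ra\fH$.

\begin{thm}[Homological self-duality]\label{main2}
Let $C$ be any smooth curve of genus $3$. Then $D^b(\M_0,\Lambda)$ and
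$D^b(\M_\omega,\Lambda)$, with the Lefschetz centers $\A_0\cong D^b(C)$ and
$\A_\omega\cong D^b(C)$, are homologically projectively dual. More precisely,
$$\Psi(Q)=\rho_*(\cP\otimes q^*Q)$$
defines a $\pp^*$-linear equivalence $\Psi:\W(\fM_\omega)\ra\W^\natural$, and
$\Psi(\A_\omega)=\gamma^*\A_0$.
\end{thm}

\subsection{Cohomology of the universal bundle}

\begin{prop}\label{coh}
Let $g\geq3$.
\begin{enumerate}
\item We have $\RG(\fM_0,\Phi_0(G)\otimes\Phi_0(G')(-k))=0$ for $k=1,2$ and all
$G,G'\in D^b(C)$.
\item The functor $\Phi_0:D^b(C)\ra\Perf(\fM_0)$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
For $x,y\in C$ we put $P=\EE_x\otimes\EE_y$. Let $\Bun$ be the stack of all
$\mathrm{SL}_2$-bundles. Its unstable strata are the extension stacks over
$\pic^d(C)$, $d\geq1$. The normal space $H^1(A^{-2})$ to such a stratum has weight
$-2$ and dimension $2d+g-1$. For $0\leq k\leq2$ the weights of $P(-k)$ are at most
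$4d+2<2(2d+g-1)$. By Lemma \ref{quant} we may therefore compute the cohomology of
$P(-k)$, and of its direct summands, on $\Bun$.

For $z\in C$ consider the Hecke stack of inclusions $E'\subset E$ with $E\in\Bun$
and $E/E'\cong\CC_z$. The maps $a$ and $b$ which remember $E$ and $E'$ are both
$\pp^1$-bundles. The line bundle $\lambda$ with fibre $E/E'$ has degree $1$ on the
fibres of $a$ and degree $-1$ on those of $b$. We have
$$\omega_a=\lambda^{-2},\qquad\omega_b=\lambda^2,\qquad
a^*\LL=b^*\LL'\otimes\lambda^{-1},$$
where $\LL'=\det\RG(C,E')^{-1}$.

(1) Take $z\neq x,y$, so that $a^*P=b^*P'$ for a bundle $P'$. Then $a^*(P(-1))$ is
the tensor product of $\lambda$ with a pull-back by $b$, so it has no cohomology.
For $k=2$ put $R=b^*(P'\otimes\LL'^{-2})$. Then $a^*(P(-2))=R\otimes\omega_b$ and
$R=a^*(P(-2))\otimes\omega_a$. Hence
$$H^i(P(-2))=H^{i-1}(R)=H^{i-2}(P(-2))$$
for all $i$, and these spaces vanish. Assertion (1) follows by base change over
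$C\times C$.

(2) Take $z=x$. If $y\neq x$, then $\RG(P)=\RG(\lambda\otimes a^*\EE_y)=0$, because
$a^*\EE_y$ is a pull-back by $b$. Next,
$\RG(S^2\EE_x)=\RG(\lambda^2)=\RG(\omega_b)=\CC[-1]$ by \eqref{kod}. As $\EE_x$ is
self-dual, $\ext^i(\EE_x,\EE_y)$ and $\ext^i(\cO_x,\cO_y)$ have the same dimension
for all $i,x,y$.

We check that the self-extension $\Phi_0(\cO_{2x})$ of $\EE_x$ does not split. Take
a stable bundle $E'$ with determinant $\cO(x)$. The exact sequence
$$0\lra\EE\lra E'\boxtimes\cO_{\pp^1}\lra\cO_{\{x\}\times\pp^1}(1)\lra0$$
defines a map $\pp^1\ra\fM_0$. The first direct image of
$\EE\otimes\cO_{\pp^1}(-1)$ on $C$ is $\cO_x$. So
$h^1(\pp^1,\Phi_0(\cO_{2x})\otimes\cO_{\pp^1}(-1))=1$, whereas this number would be
even for a split extension.

Thus $\Phi_0$ is fully faithful on the spanning class $\{\cO_x\}$. As it has both
adjoints, it is fully faithful (\cite{br} Theorem 2.3).
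\end{proof}

\subsection{The dimension of $Z$}

\begin{lem}\label{count}
Consider an $m$-dimensional family of bundles $G$ of degree $d$ with
$h^0(S^2G)\leq h$. The pairs $(E,F)$ such that $V=E\otimes F$ has a subbundle in
this family form a subset of codimension at least $4d+1-h-m$ in $X$.
\end{lem}

\begin{proof}
Fix $G$. The deformations of a triple $(E,F,j)$, where $j:G\ra V$ is a subbundle
embedding, are governed by the complex $\mathfrak{so}(V)\ra G^*\otimes V$ in degrees
$0,1$. Its cokernel is $S^2G^*\otimes\omega$, so its $\mathbb{H}^2$ is dual to
$H^0(S^2G)$. Since $\chi(G^*\otimes V)=-4d$, the stack of triples has dimension at
most $\dim\mathbb{H}^1-\dim\mathbb{H}^0\leq 6g-6-4d+h$. Its non-empty fibres over $X$
have positive dimension, because $j$ can be rescaled. Now let $G$ vary.
\end{proof}

\begin{lem}\label{dim}
The locus $Z$ has codimension at least $6$ in $X$. If $C$ is not hyperelliptic,
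then outside a subset of codimension at least $8$ in $X$, the stack $Z$ is smooth
and its points satisfy $h^0(V)=4$.
\end{lem}

\begin{proof}
Suppose first that $V$ has a line subbundle $G$ with $h^0(G)\geq2$. Its degree
satisfies $2\leq d\leq g-1$. By the theorems of Martens and Clifford we may take
$m=d-2$ and $h=d+1$ in Lemma \ref{count}. These pairs have codimension at least
$2d+2\geq6$, and at least $8$ if $C$ is not hyperelliptic.

At the other points of $Z$, the map $\mu$ kills no non-zero decomposable bivector.
So $\rk\mu\geq2n-3$, where $n=h^0(V)$. By 2.2(i) the points with $n\geq6$ have
codimension at least $9$. If $n=4$ and $\mu$ is injective, then $Z$ is smooth of
codimension $6$ at the point.

There remains the case where $n=4$ and $\ker\mu$ is spanned by a non-degenerate
bivector, that is, a symplectic form on $H^0(V)^*$. Let $G_0\subset V$ be the subsheaf
generated by the global sections. The subbundle
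$G_0^*\subset H^0(V)^*\otimes\cO$ is isotropic, and it does not have rank $1$. So it
is Lagrangian and defines a map from $C$ to the Lagrangian Grassmannian, a smooth
quadric in $\pp^4$. The image spans $\pp^4$ because $\dim\ker\mu=1$. Let $G$ be the
saturation of $G_0$ in $V$. The degrees of $G_0$ and $G$ satisfy
$4\leq d_0\leq d\leq2g-2$.

We claim that if $G'$ is $G_0$ or $G$, and $e=\deg G'$, then
$$h^0(S^2G')\leq2e+1.$$
If $e=2g-2$, then $G'$ is semi-stable. So $S^2G'$ is semi-stable of slope $2g-2$,
and $h^0(S^2G')\leq3g\leq2e+1$. Suppose that $e\leq2g-3$. Being generically
generated by sections, $G'$ is an extension of two effective line bundles $B$ and
$B'$. A line bundle of degree $l\geq0$ has at most $l/2+1+\max(0,l/2-g)$ independent
sections. Applying this to $B^2$, $BB'$ and $B'^2$, we get
$$h^0(S^2G')\leq\tfrac32e+3+\max(0,e-g)\leq2e+\tfrac32 .$$
This proves the claim.

The tangent bundle of the quadric pulls back to $S^2G_0$, and $\mathrm{SO}_5$ acts
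freely on the maps whose image spans $\pp^4$. So $G_0$ depends on at most
$(2d_0+1)-10$ parameters. Given $G_0$, the subsheaf $G^*\subset G_0^*$ depends on
$2(d-d_0)$ parameters. Lemma \ref{count} with $m=2d-9$ and $h=2d+1$ gives
codimension at least $9$.
\end{proof}

\subsection{Tangent spaces}

We split the derived tensor square on $X$ as
$\cP\otimes^L\cP=\mathbf{S}\oplus\mathbf{A}$, its symmetric and antisymmetric parts.
The next lemma is a global form of the J\'ozefiak--Pragacz resolution of the ideal
of submaximal Pfaffians \cite{jp}.

\begin{lem}\label{tri}
There are exact triangles on $X$
\begin{equation}\label{triangles}
\cO_\Delta[1]\lra\mathbf{S}\lra S^2\cP,\qquad\quad
S^2\cP(-\Delta)[1]\lra\mathbf{A}\lra\cI(\Delta),
\end{equation}
the last map being induced by $\beta$. The stack $Z$ is Cohen--Macaulay of pure
codimension $6$.
\end{lem}

\begin{proof}
Both $\mathbf{S}$ and $\mathbf{A}$ have Tor-amplitude in $[-2,0]$, and cohomology only
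in degrees $-1$ and $0$. In degree $0$ we find $S^2\cP$ and $\bigwedge^2\cP$. Away
from $Z$ the sheaf $\cP$ is a vector bundle on the divisor $\Delta$. There we have
$\mathcal{T}or_1(\cP,\cP)=\cP\otimes\cP(-\Delta)$, and the exchange of the two factors
acts as minus the obvious involution. Thus on $X\setminus Z$
\begin{equation}\label{tor}
\cH^{-1}(\mathbf{S})=\textstyle\bigwedge^2\cP(-\Delta)=\cO_\Delta,\qquad
\cH^{-1}(\mathbf{A})=S^2\cP(-\Delta).
\end{equation}

By Lemma \ref{dim}, a sheaf of projective dimension $\leq e$ has depth $\geq6-e$
along $Z$. Locally $\mathcal{T}or_1(\cP,\cP)$ is the kernel of a map between sums of
copies of $\cP$, so it has depth $\geq2$ along $Z$. The same is true of $\cO_\Delta$.
Hence the first isomorphism $\cH^{-1}(\mathbf{S})=\cO_\Delta$ extends to $X$, which
gives the first triangle.

That triangle shows that $S^2\cP$ has projective dimension $\leq3$, hence depth
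$\geq3$ along $Z$. So the second isomorphism in \eqref{tor} extends as well. It
follows that $\bigwedge^2\cP$ has projective dimension $\leq5$, and therefore no
sections supported on $Z$. Thus $\beta$ is injective and
$\bigwedge^2\cP=\cI(\Delta)$. This gives the second triangle. It also shows that
$\cO_Z$ has projective dimension $\leq6$, which with Lemma \ref{dim} proves the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Let $k=1$ or $2$. By Proposition \ref{coh}(1) and base change, $Rq_*$ kills
$\mathbf{S}(-k\Delta)$ and $\mathbf{A}(-k\Delta)$. By \eqref{kod} it kills
$\cO_\Delta(-k\Delta)$, and $Rq_*\cO_\Delta=\cO$. The first triangle now gives
$Rq_*(S^2\cP(-k\Delta))=0$. The second one, with and without a twist by $-\Delta$,
gives
\begin{equation}\label{push}
Rq_*\cI=0,\qquad Rq_*\mathbf{A}=Rq_*\cI(\Delta).
\end{equation}
Hence $Rq_*\cO_Z=\cO$. The fibres are then non-empty and connected, by Zariski's
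connectedness theorem applied to the moduli spaces.

\medskip
(2) We work over the stable locus. By 2.2(ii) and the Euler sequence,
$$Rq_*\cO_\Delta(\Delta)=\mathrm{coker}\big(\cO\ra H^0(\M_0,\LL)\otimes\cO(1)\big)
=f_\omega^*T\pp^*.$$
By Proposition \ref{coh}(2) and base change, the natural map
$$Rp_*\cEnd(\FF)\lra Rq_*\cRHom(\cP,\cP)=Rq_*(\cP\otimes^L\cP)[-1]$$
is an isomorphism. So \eqref{push} shows that $R^iq_*\cI(\Delta)=0$ for $i>0$. It
also shows that $q_*\cI(\Delta)$ is the image of the map
$$\tau:R^1p_*\cEnd(\FF)=R^0q_*(\cP\otimes^L\cP)\stackrel{\beta}{\lra}
q_*\cO_\Delta(\Delta)=f_\omega^*T\pp^*.$$

We compute $\tau$ at a point $F$. A first order deformation of $F$ induces a
deformation $\phi+\epsilon\psi$ of the local matrix of $\Phi_0(F)$. Its class in
$\mathcal{E}xt^1(\cP,\cP)=\cP\otimes\cP$ is represented by $\psi$. Up to a fixed sign,
$\beta$ sends this class to the polar part of $\mathrm{tr}(\phi^{-1}\psi)$. Thus $\tau$
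is the logarithmic derivative of the equation $\det\phi$.

On $H^1(\ad F)$ we have $\det\phi=\mathrm{Pf}(\phi)^2$ along the deformation, so
$\tau=\pm2\,df_\omega$ there. On $H^1(\cO_C)$ the map $\tau$ vanishes. Indeed the
complexes $\Phi_0(F\otimes\xi)$ and $\Phi_0(F\otimes\xi^{-1})$ are dual up to a shift,
so the divisor of $\det\phi$ is an even function of $\xi\in JC$.

We conclude that $q_*\cI(\Delta)$ is the image of $df_\omega$. The sheaf map
$df_\omega$ is injective since $f_\omega$ is finite. Now apply $Rq_*$ to
$0\ra\cI(\Delta)\ra\cO_\Delta(\Delta)\ra\cO_Z(1,1)\ra0$.

\medskip
(3) By (1) a general $Z_F$ has dimension $3g-9$. Whenever it has this dimension,
local coordinates at $F$ form a regular sequence on the Cohen--Macaulay stack $Z$.
Base change and (2) then identify $H^0(Z_F,\LL)$ with the cokernel of $df_\omega$ at
$F$. This cokernel is the quotient of $H^0(\M_0,\LL)$ by the affine cone over
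$\TT_F\M_\omega$, and the quotient map is restriction to $Z_F$.

\medskip
(4) By Lemmas \ref{dim} and \ref{tri} and Serre's criterion, $Z$ is normal. It is
connected by (1), hence irreducible. It maps onto both factors of $X$. So the pairs
of stable bundles with $h^0(E\otimes F)=4$ form a dense open subset of $Z$. For general
$F$ the fibre $Z_F$ is therefore normal and connected, and such pairs are dense in it.
The description of $\TT_F\M_\omega$ now follows from (3).
\end{proof}

\subsection{Restriction to the extension spaces}

In sections 3.5 and 3.6 we assume that $g=3$.

\begin{prop}[cf.\ \cite{st}]\label{lef}
There is a semi-orthogonal decomposition
$\W(\fM_0)=\langle\A_0,\A_0(1),\A_0(2),\A_0(3)\rangle$.
\end{prop}

By Proposition \ref{coh} and \eqref{dual}, the subcategory $\A_0$ is admissible and
\begin{equation}\label{so}
\RHom(A,A'(-k))=0\qquad\text{for }A,A'\in\A_0,\quad1\leq k\leq3.
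\end{equation}
The case $k=3$ follows from $k=1$ by \eqref{serre}. It remains to prove that the
left orthogonal of the four subcategories vanishes. Passing to duals, we fix
$Q\in\W(\fM_0)$ with
\begin{equation}\label{orth}
\RG(Q\otimes A(k))=0\qquad\text{for }A\in\A_0,\quad0\leq k\leq3,
\end{equation}
and we have to show that $Q=0$.

For $L\in\pic^1(C)$ let $\fB_L$ be the stack of non-split extensions
$0\ra L^{-1}\ra E\ra L\ra0$. These bundles are semi-stable, and $\fB_L$ is a
$\mu_2$-gerbe over $\pp H^1(L^{-2})=\pp^3$, on which $\LL$ restricts to
$\cO_{\pp^3}(1)$. The $\fB_L$ are the fibres of a stack $\fB\ra\pic^1(C)$. By Nagata's
theorem, the image of $\fB\ra\fM_0$ contains all stable bundles (see \cite{p}
section 2.3).

\begin{lem}\label{rest}
The restriction of $Q$ to $\fB_L$ is a direct sum of shifts of a single line bundle.
\end{lem}

\begin{proof}
Represent $\Phi_0(L)$ by a map of vector bundles $K^0\ra K^1$ of ranks $n\geq2$ and
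$n+2$. Let $\nu:\fY\ra\fM_0$ be the stack of pairs $(E,[s])$ with
$[s]\in\pp H^0(E\otimes L)$. It is the zero locus of a section of
$K^1\otimes\cO_{\pp(K^0)}(1)$ on $\pp(K^0)$. The map $\ad E\ra E\otimes L$ defined by
$s$ is generically surjective, hence surjective on $H^1$. So $\fY$ is smooth of the
expected dimension $3$.

Let $H$ be the restriction of $\cO_{\pp(K^0)}(1)$ to $\fY$. In the Koszul resolution
of $H$, only the first two and the last two terms have non-zero direct images on
$\fM_0$. Since $\det K^1\otimes(\det K^0)^{-1}=\LL$, they yield a triangle
$$\Phi_0(L)^\vee\lra R\nu_*H\lra\Phi_0(L)(-1)[3].$$
By \eqref{dual} and \eqref{orth}, we get $\RG(\fY,Q\otimes H(k))=0$ for $k=1,2,3$.

The open subset of $\fY$ where $s$ has no zero is $\fB_L$. By semi-stability, the zero
scheme of $s$ has length at most $1$. So the complement of $\fB_L$ is the extension
stack $\fS$ of the family $A_x=L^{-1}(x)$, $x\in C$. It is smooth of dimension $2$. At
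a split point, the part of negative weight of the tangent complex of $\fY$ comes from
$A_x^{-2}\ra A_x^{-2}(x)$, and is a line of weight $-2$. The tangent complex of $\fS$
has no negative weight. So the normal bundle of $\fS$ has weight $-2$.

Now $Q$ has weights $\pm1$, $H$ has weight $-1$ and $\LL$ has weight $0$. Lemma
\ref{quant} gives $\RG(\fB_L,Q\otimes H(k))=0$ for $k=1,2,3$. The complex
$Q\otimes H$ descends to $\pp^3$. By Beilinson's theorem it is a sum of shifts of
$\cO_{\pp^3}(-4)$.
\end{proof}

Let $U\subset\fM_0$ be the open substack where all the numbers $\dim H^i(Q_{|E})$ take
their generic values. The cohomology sheaves of $Q$ are locally free on $U$.

\begin{lem}\label{open}
The substack $U$ contains the image of $\fB$, and all bundles $\xi\oplus\xi^{-1}$ with
$\xi^2\neq\cO$.
\end{lem}

\begin{proof}
By Lemma \ref{rest} the numbers $\dim H^i(Q_{|E})$ are constant on each $\fB_L$. Let
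$x,y\in C$ and suppose that $L'=L^{-1}(x+y)$ is different from $L$. Then $x+y$ spans
a line in $\pp H^1(L^{-2})=|\omega L^2|^*$. For a general extension class on this
line, $L(-x-y)=L'^{-1}$ lifts to a subbundle of $E$. So the images of $\fB_L$ and
$\fB_{L'}$ meet. The classes $x+y-x'-y'$ generate $JC$, so the numbers do not depend
on $L$. As $\fB$ dominates $\fM_0$, they are the generic ones.

Now let $\xi^2\neq\cO$, and let $x\in C$ be general. The kernel of
$H^1(\xi^2)\ra H^1(\xi^2(x))$ is a line. It defines a non-split extension of
$\xi^{-1}$ by $\xi$ having $\xi^{-1}(-x)$ as a subbundle, hence lying in $U$. The same
holds with $\xi$ and $\xi^{-1}$ exchanged. Thus, in the slice \eqref{slice}, $U$
contains points $(0,a,0)$ and $(0,0,b)$.

On the slice, represent $Q$ by a minimal equivariant complex. Its generators have
weights $\pm1$. Let $d$ be one of its differentials, restricted to
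$0\times\CC^2\times\CC^2$. Its two diagonal blocks have weight $0$ and vanish at the
origin, and the other two have weights $\pm2$. So, modulo the products $a_ib_j$ of
coordinates,
$$d\equiv\begin{pmatrix}0&B(b)\\A(a)&0\end{pmatrix}$$
with $A$ and $B$ linear. Let $r$ be the rank of $d$ on $U$. The two points above give
$r=\rk A(a)=\rk B(b)$. The points $(0,ta,tb)$ with $t$ small give
$r\geq\rk A(a)+\rk B(b)$. Hence $r=0$, and the origin lies in $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lef}]
The complement of $U$ in $\Bun$ consists of the unstable bundles, which have
codimension $4$, and of some self-extensions of $2$-torsion line bundles, which have
codimension at least $5$. So $H^4(U,\QQ)=H^4(\Bun,\QQ)$. By \cite{ab} this space is
spanned by $c_1(\LL)^2$ and $c_2(\EE_c)$.

Let $t\in H^2(\fB,\QQ)$ be the first Chern class of the universal quotient $L$,
restricted to $\{c\}\times\fB$. Then $H^*(\fB,\QQ)$ is free over $H^*(\pic^1(C),\QQ)$
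with basis $1,t,t^2,t^3$. On $\fB$ we have $c_2(\EE_c)=-t^2$. By Riemann--Roch we also
have $c_1(\LL)=2\theta-2t$, where $\theta$ is the class of the theta divisor. Looking
at the coefficients of $t$ and $t^2$, we see that no non-zero class in $H^4(U,\QQ)$
becomes on $\fB$ a pull-back from $\pic^1(C)$.

Let $\cH$ be a cohomology sheaf of $Q_{|U}$. By Lemma \ref{rest}, $\cEnd(\cH)$ is
trivial on every $\fB_L$, so on $\fB$ it is a pull-back from $\pic^1(C)$. Therefore
$c_2(\cEnd(\cH))=0$ in $H^4(U,\QQ)$.

Let $r_\pm$ be the multiplicities of the weights $\pm1$ of $\cH$ at
$\xi\oplus\xi^{-1}$. Restricting $c_2$ to the classifying stack of the stabilizer $\Gm$
gives $r_+r_-=0$. On the other hand $r_\pm$ are constant on the connected set
$JC\setminus JC[2]$, and $\xi\mapsto\xi^{-1}$ exchanges them. So $r_+=r_-=0$ and
$\cH=0$.

Thus $\pi_*(Q\otimes\EE_c)$ is supported at finitely many points. By \eqref{orth} it
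has no cohomology, so it vanishes. By \eqref{morita} we get $Q=0$.
\end{proof}

\subsection{The dual category}

We take $\A=\A_0$ in section 2.5.

\begin{lem}\label{cy}
\begin{enumerate}
\item Let $T,T'\in\W(\fH_s)$ be objects whose direct images on $\fM_0$ lie in $\A_0$.
Then $\ext^j(T',T)^*=\ext^{-1-j}(T,T')$ for all $j$.
\item The Serre functor of $\W^\natural$ is $\otimes\,\cO(0,-4)[6]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ be the inclusion of the divisor $\fH_s$. There is a triangle
$i^*i_*T\ra T\ra T(-1)[2]$. By adjunction and \eqref{so} we have
$\RHom(i^*i_*T,T'(-k))=0$ for $1\leq k\leq3$. For these $k$ it follows that
$$\RHom(T,T'(-k))=\RHom(T,T'(1-k))[-2].$$
Hence $\RHom(T,T'(-3))=\RHom(T,T')[-6]$, and (1) follows from \eqref{serre}. The same
argument for $\iota$ gives $\RHom(T,T'(-3,-7))=\RHom(T,T'(0,-4))[-6]$ for
$T,T'\in\W^\natural$, which proves (2).
\end{proof}

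\begin{lem}\label{lands}
The functor $\Psi$ maps $\W(\fM_\omega)$ to $\W^\natural$.
\end{lem}

\begin{proof}
The functor $\rho_*$ is exact and preserves coherence, and $\fH$ is smooth. So
$T=\Psi(Q)$ is perfect. By base change and the projection formula,
\begin{equation}\label{iota}
\iota_*T=(\Phi_0\boxtimes\mathrm{id})(\cG_Q)[1],\qquad
\cG_Q=(\mathrm{id}_C\times f_\omega\pi)_*(\FF\otimes Q)\in D^b(C\times\pp^*).
\end{equation}
Thus $\iota_*T\in\A_0\boxtimes D^b(\pp^*)$, and $\iota^*\iota_*T\in\W(\fH)$. At a closed
point of $\fH$, consider an isotypic part of the derived fibre of $T$ which is not
allowed in $\W(\fH)$. By the triangle $\iota^*\iota_*T\ra T\ra T(-1,-1)[2]$ it is
isomorphic to its shift by $2$. Being bounded, it vanishes.
\end{proof}

\begin{prop}\label{ff}
The functor $\Psi$ is fully faithful.
\end{prop}

\begin{proof}
Let $h:\fH\ra\pp^*$ be the projection. Put $T=\Psi(\FF_c)$, which is a sheaf, and
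$B=Rh_*\cRHom(T,T)\in D^b(\pp^*)$. The functor $\Psi$ is $\pp^*$-linear, and $\FF_c$
generates $\W(\fM_\omega)$ locally over $\pp^*$. So it is enough to prove that the
induced map
$$u:f_{\omega*}\Lambda\lra B$$
is an isomorphism. Both sides are supported on the hypersurface
$\Sigma=f_\omega(\M_\omega)$. The derived fibre of $B$ at $s$ is $\RHom(T_s,T_s)$,
where $T_s\in\W(\fH_s)$ is the derived restriction of $T$.

\medskip
{\em Step 1: $B$ is a sheaf of projective dimension at most $1$.} The bundles $\FF$
and $\FF_c^*$ give the same representations at closed points, so they are isomorphic
locally on $C\times\M_\omega$. By Lemma \ref{order} the sheaf $\cG_{\FF_c}$ in
\eqref{iota} is therefore Cohen--Macaulay of codimension $1$ on $C\times\pp^*$. So its
derived restriction to $C\times\{s\}$ has the form $G_0\oplus G_1[1]$, with sheaves
$G_0,G_1$ on $C$. Then
$$i_*T_s=\Phi_0(G_0)[1]\oplus\Phi_0(G_1)[2].$$
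The sheaves $p_*(\EE\otimes G_j)$ are kernels of maps of vector bundles, hence
torsion-free. They are also supported on $\fH_s$, so they vanish. Thus $T_s$ has
cohomology only in degrees $-1$ and $0$, and
\begin{equation}\label{coT}
i_*\cH^{-j}(T_s)=\Phi_0(G_j)[1]\qquad(j=0,1).
\end{equation}
It follows that $\ext^j(T_s,T_s)=0$ for $j<-1$. By Lemma \ref{cy}(1) the same holds for
$j>0$. So $B$ is locally a complex of vector bundles in degrees $-1$ and $0$. It is
exact away from $\Sigma$, so its differential is injective. This proves Step 1.

Consequently $B=h_*\cEnd(T)$ is a sheaf of algebras, and $u$ is a homomorphism of
algebras. In particular $B$ is a module over the structure sheaf of the reduced
hypersurface $\Sigma$. It is torsion-free as such, by Step 1.

\medskip
{\em Step 2: $u$ is generically an isomorphism.} Let $\delta$ be the degree of
$\M_\omega$ over $\Sigma$. A general $s\in\Sigma$ is the image of $\delta$ distinct
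stable bundles $F_1,\ldots,F_\delta$, and then
$G_0\cong G_1\cong\bigoplus_lF_l^{\oplus2}$. The rank of $B$ on $\Sigma$ is the
dimension of $\mathrm{Tor}_1(B,\CC_s)$. By \eqref{coT} and Proposition \ref{coh}(2),
this space is
$$\ext^{-1}(T_s,T_s)=\Hom(\cH^0(T_s),\cH^{-1}(T_s))=\Hom_C(G_0,G_1).$$
So $B$ has rank $4\delta$, as does $f_{\omega*}\Lambda$. The generic stalk of $\Lambda$
is a simple algebra. Hence $u$ is generically injective, and so generically bijective.

\medskip
{\em Step 3.} We may now view $B$ as a coherent subalgebra of the generic stalk of
$\Lambda$, containing $f_{\omega*}\Lambda$. Let $b$ and $l$ be sections of $B$ and
$f_{\omega*}\Lambda$ over an affine open subset of $\pp^*$. Then $bl$ is integral over
$\cO_{\M_\omega}$. Since $\M_\omega$ is normal, the reduced trace of $bl$ is a regular
function. The self-duality of $\Lambda$ under the trace form (Lemma \ref{order}) now
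shows that $b$ is a section of $f_{\omega*}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{iota} we have $\gamma\Psi(Q)=\Phi_0(G_Q)[1]$, where $G_Q$ is the derived
direct image of $\FF\otimes Q$ on $C$. Using Proposition \ref{coh}(2) and \eqref{dual},
we get for $G\in D^b(C)$
\begin{equation}\label{adj}
\RHom(\gamma^*\Phi_0(G),\Psi(Q))=\RHom_C(G,G_Q[1])=\RHom(\Phi_\omega(G),Q).
\end{equation}

Let $\W'\subset\W^\natural$ be the image of $\Psi$. By Proposition \ref{ff} and the
mirror image of Proposition \ref{lef}, it is generated by a semi-orthogonal sequence of
four copies of $D^b(C)$. So it is admissible. It is stable under the twists by
$\cO(0,\pm1)$, hence under the Serre functor and its inverse (Lemma \ref{cy}(2)).
Therefore its left and right orthogonals coincide. We obtain a completely orthogonal
decomposition $\W^\natural=\W'\oplus\W''$, with both summands stable under these twists.

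For $x\in C$, the object $\gamma^*\EE_x$ has only scalar endomorphisms by 2.5(i). So it
lies in $\W'$ or in $\W''$. By \eqref{adj} it has a non-zero map to $\Psi(\FF_x)$, so it
lies in $\W'$.

Let $T\in\W''$. For every $k$, the object $\gamma(T(0,k))$ lies in $\A_0$ and is right
orthogonal to all the $\EE_x=\Phi_0(\cO_x)$. Hence it vanishes. As $\cO(0,1)$ is
relatively ample for $\fH\ra\fM_0$, we get $T=0$. Thus $\Psi$ is an equivalence.
Finally \eqref{adj} and Yoneda's lemma give $\gamma^*\Phi_0\cong\Psi\Phi_\omega$, so
$\Psi(\A_\omega)=\gamma^*\A_0$.
\end{proof}

\subsection{Some remarks}

{\bf(1)} Let $C$ be non-hyperelliptic. Then $\M_\omega$ is the dual variety of $\M_0$
only when $g=3$. Indeed, suppose that it is, and let $F$ be general. By biduality, the
contact locus of the hyperplane $F$ with $\M_0$ is the linear space
$(\TT_F\M_\omega)^\perp$, of dimension $2^g-3g+1$. On the other hand, at a general point
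of $Z_F$ the matrix $\phi$ has size $4$ and $Z_F$ is smooth of codimension $6$. So
$\Delta(F)$ is given there by a quadric of rank $6$ in suitable local coordinates, and
the contact locus has dimension $3g-9$. The equation $2^g=6g-10$ has no solution
$g\geq4$.

\bigskip\noindent
{\bf(2)} The hypothesis in Theorem \ref{main1}(4) cannot be dropped. For $C$
hyperelliptic of genus $3$, the map $f_\omega$ is a ramified double cover of a smooth
quadric. So the cokernel of $df_\omega$ has torsion. By part (2) the sheaf
$q_*\cO_Z(1,1)$ has torsion, and $Z$ is not integral.

\section{Applications}

Throughout this section $C$ is a non-hyperelliptic curve of genus $3$, so that $\M_0$
and $\M_\omega$ are Coble quartics.

\subsection{The conormal variety of Coble's quartic}

Theorem \ref{main1} gives back the duality of \cite{p}, together with a description of
the graph of the polar map which remains valid over the singular points.

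\begin{cor}
The quartics $\M_0$ and $\M_\omega$ are projectively dual. Their common conormal variety
is normal, and it consists of the pairs of polystable bundles $(E,F)$ with
$h^0(E\otimes F)\geq4$.
\end{cor}

\begin{proof}
The moduli space of $Z$ is a closed subscheme of $\M_0\times\M_\omega$ whose points are
these pairs. It is normal and irreducible by Theorem \ref{main1}(4). Over a stable $E$
its fibre is non-empty by Theorem \ref{main1}(1). By section 2.2 this fibre is the
single point $\TT_E\M_0$. So the moduli space of $Z$ is the closure of the graph of the
polar map of $\M_0$. By symmetry the same holds for $\M_\omega$.
\end{proof}

\subsection{Linear sections}

\begin{cor}\label{sections}
Let $\Pi\subset\pp^7$ be a linear subspace of dimension $r$, with $3\leq r\leq6$.
Suppose that $Y=\M_0\cap\Pi$ has dimension $r-1$ and that
$Y'=\M_\omega\cap\Pi^\perp$ has dimension $5-r$ (is empty if $r=6$). Then
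$$\Perf(Y,\Lambda)=\big\langle\Perf(Y',\Lambda),
\underbrace{D^b(C),\ldots,D^b(C)}_{r-3}\big\rangle.$$
In particular, for general $\Pi$:
\begin{enumerate}
\item If $r=3$, then $Y$ and $Y'$ are smooth quartic K3 surfaces and
$D^b(Y,\alpha)\cong D^b(Y',\alpha')$, where $\alpha$ and $\alpha'$ are the $2$-torsion
Brauer classes of $\Lambda$.
\item If $r=4$, then $Y$ is a quartic threefold with $24$ nodes, $Y'$ is a smooth plane
quartic, and $\Perf(Y,\Lambda)=\langle D^b(Y'),D^b(C)\rangle$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\Lambda$ is Cohen--Macaulay, its derived restrictions to $Y$ and $Y'$ are the
ordinary ones. So the decomposition follows from Theorem \ref{main2} and 2.5(ii).

The singular locus of Coble's quartic is the Kummer variety, a threefold of degree $24$.
By \eqref{slice} the transverse singularity at its general point is a node. A general
linear space of dimension at most $3$ misses the Kummer variety, and a general $\pp^4$
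meets it transversally in $24$ points. The two special cases now follow from Bertini's
theorem and the vanishing of the Brauer group of a curve.
\end{proof}

\end{document}
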